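\documentclass[11pt]{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newcommand\ceil[1]{\left\lceil #1 \right\rceil}

\title{The optimal chromatic bound for fork-free graphs without short holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The fork is the tree obtained from the claw by subdividing one edge. Chudnovsky, Huang, Karthick and Kaufmann proved that every (fork, $C_4$)-free graph $G$ satisfies $\chi(G)\le\ceil{\frac32\omega(G)}$, leaving the optimal $\chi$-bounding function undetermined. We show that this function is $\ceil{\frac{4\omega-1}{3}}$. More generally, for every $\ell\ge5$, a fork-free graph with no hole of length less than $\ell$ satisfies $\chi\le\omega+\ceil{\frac{\omega-1}{\ell-2}}$, and equality is attained for every $\ell$ and every $\omega$. The proof adapts the method of small vertices, good subgraphs and pre-colorings that Huang, Zhou and Chang applied to blowups of a five-cycle. We make this method local by controlling the number of colors shared by the two cliques through which a subgraph is attached.
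\end{abstract}

\tableofcontents

\section{Introduction}

A graph is \emph{$(H_1,\ldots,H_t)$-free} if none of $H_1,\ldots,H_t$ occurs in it as an induced subgraph. A \emph{hole} is an induced cycle with at least four vertices. We write $\chi(G)$ and $\omega(G)$ for the chromatic number and the clique number of $G$. A function $f$ is a \emph{$\chi$-bounding function} for a class if $\chi(G)\le f(\omega(G))$ for all its members $G$. It is \emph{optimal} if equality holds for some member of each clique number. See \cite{SS20} for a survey.

The \emph{claw} is $K_{1,3}$, and the \emph{fork} is the claw with one edge subdivided. A graph is \emph{quasi-line} if the neighborhood of each vertex is a union of two cliques. Line graphs are quasi-line, quasi-line graphs are claw-free, and claw-free graphs are fork-free. Liu, Schroeder, Wang and Yu \cite{LSWY23} proved that fork-free graphs satisfy $\chi\le7\omega^2$, and Liu, Sun, Wang, Wu and Zeng \cite{LSWWZ26} recently lowered this to $\binom{\omega+1}{2}$. No linear bound is possible, already for graphs with no stable set of size three \cite{Kim95}. Linear bounds are known for several subclasses.

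\begin{itemize}
\item[(Quasi-line)] Chudnovsky and Ovetsky \cite{CO07} proved $\chi\le\frac32\omega$ for quasi-line graphs.
\item[(Antifork)] Chudnovsky, Cook and Seymour \cite{CCS20} proved $\chi\le2\omega$ when both the fork and its complement are excluded.
\item[($C_4$)] Chudnovsky, Huang, Karthick and Kaufmann \cite{CHKK21} proved $\chi\le\ceil{\frac32\omega}$ for (fork, $C_4$)-free graphs.
\end{itemize}

To our knowledge the last bound has not been improved. Equal-size blowups of the icosahedron, which belong to a basic class of \cite{CHKK21}, have $\chi=\frac43\omega$, so the best constant was known to lie between $\frac43$ and $\frac32$. We determine the optimal function exactly.

\begin{theorem}\label{thm:C4}
Every (fork, $C_4$)-free graph $G$ satisfies $\chi(G)\le\ceil{\frac{4\omega(G)-1}{3}}$.
\end{theorem}

This is the case $\ell=5$ of our main result.

\begin{theorem}\label{thm:main}
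Let $\ell\ge5$. Every fork-free graph $G$ with no hole of length less than $\ell$ satisfies
\[
\chi(G)\le\omega(G)+\ceil{\frac{\omega(G)-1}{\ell-2}}.
\]
\end{theorem}

\noindent{\bf Remark.} Powers of cycles attain the bound for all $\ell$ and $\omega$ (Lemma \ref{lem:optimal}). They are claw-free, so the same function is optimal when the claw is excluded in place of the fork. For (cap, even hole)-free graphs, the effect of excluding short holes was recently determined in \cite{DZ26,LSW26}.

\medskip
\noindent{\bf Proof sketch.} We study a smallest counterexample $G$ and first show that it is claw-free. If $G$ is not quasi-line, then $\ell=5$ and some vertex is complete to a 5-hole. We extend the hole to a blowup and classify the other vertices by their neighbors in it. Three configurations remain. In one, $G$ is a blowup of a subgraph of the icosahedron. In the other two, $G$ contains an explicit subgraph attached through two cliques, and we extend any coloring of the rest of $G$ to it. If $G$ is quasi-line, then by a theorem of Chudnovsky and Seymour it is a circular interval graph or a composition of strips. We color the former cyclically and reduce the latter to edge-coloring.

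\medskip
\noindent{\bf Technical highlights.} Our starting point is the proof by Huang, Zhou and Chang \cite{HZC26} that ($P_7$, even hole)-free graphs satisfy $\chi\le\ceil{\frac54\omega}$, which extends work of Karthick and Maffray \cite{KM19}. We use three of its arguments. The \emph{small vertex argument} shows that certain cliques around a blowup of $C_5$ are large. The \emph{good subgraph argument} lowers $\omega$ by $p$ at a cost of $q$ colors; here $(p,q)=(3,4)$. The \emph{pre-coloring argument} colors a well-chosen part first and leaves a blowup of a cycle. In \cite{HZC26} the blowup dominates the graph, whereas here almost all of the graph may be far from it. To deal with this, we show that it suffices to color the part near the blowup so that the number of colors shared by its two end cliques lies in a certain interval (Lemma \ref{lem:window}).

Several other ideas come from earlier work. The structure in Sections \ref{sec:claw} and \ref{sec:basic} is in substance that of \cite{CHKK21}; we give short proofs of the forms we need. Cyclic colorings of circular interval graphs go back to Orlin, Bonuccelli and Bovet \cite{OBB81}. Counting shared colors, and replacing strips by pieces of line graphs, are techniques of \cite{CO07} and of King and Reed \cite{KR13}. Our final count along a cycle is in the spirit of Goldberg's odd-girth bound for the chromatic index \cite{Gol84}.

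\medskip
\noindent{\bf Paper organization.} Section \ref{sec:pre} fixes notation, proves optimality and sets up the counterexample. Sections \ref{sec:claw} and \ref{sec:wheel} exclude claws and 5-wheels. Sections \ref{sec:circular} and \ref{sec:strips} treat the two kinds of quasi-line graphs. Section \ref{sec:conclusion} states an open problem.

\section{Preliminaries}\label{sec:pre}

Graphs are finite, and they are simple unless called multigraphs. We identify a set of vertices with the subgraph it induces. The closed neighborhood of $v$ is $N[v]$. The vertex $v$ is \emph{universal} if $N[v]$ contains every vertex, and \emph{simplicial} if $N[v]$ is a clique. Two disjoint sets are \emph{complete} to each other if all edges between them are present, and \emph{anticomplete} if none is. A \emph{clique cutset} is a clique, possibly empty, whose removal leaves a disconnected graph. A \emph{blowup} of a graph replaces each vertex by a non-empty clique and each edge by a complete pair. We write $z^+=\max\{z,0\}$. Given a coloring and two disjoint cliques $X,Y$, its \emph{overlap} is the number of colors that appear on both $X$ and $Y$.

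A \emph{linear interval graph} is a graph with an ordering of its vertices in which the ends of each edge, together with all vertices between them, form a clique. The first and last vertices are simplicial. Hence such a graph has no hole, is $(\omega-1)$-degenerate, and is $\omega$-colorable. A \emph{circular interval graph} is given by distinct points on a circle and a family of arcs, two points being adjacent when some arc contains both.

Fix $\ell\ge5$, and let
\[
f(n)=n+\ceil{\frac{n-1}{\ell-2}}\qquad(n\ge0).
\]
Then $f(0)=0$, $f(1)=1$ and $f(n+1)\ge f(n)+1$.

\begin{lemma}\label{lem:optimal}
For every $t\ge1$ there is a claw-free graph with clique number $t$, chromatic number at least $f(t)$, and no hole of length less than $\ell$.
\end{lemma}

\begin{proof}
Let $n=(\ell-1)t-1$, and join two elements of $\mathbb Z_n$ when their cyclic distance is between $1$ and $t-1$. This graph is quasi-line, and its clique number is $t$ because $n>3(t-1)$. List the vertices of a hole in clockwise order. Each step of this list has length at most $t-1$, since otherwise the hole would be a linear interval graph. As $n>(\ell-1)(t-1)$, the hole has at least $\ell$ vertices. Finally, a stable set has at most $\lfloor n/t\rfloor=\ell-2$ vertices, so at least $\ceil{\frac{n}{\ell-2}}=f(t)$ colors are needed.
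\end{proof}

For the rest of the proof, $G$ is a counterexample to Theorem \ref{thm:main} with as few vertices as possible. Put
\[
\omega=\omega(G),\qquad k=f(\omega),\qquad e=k-\omega.
\]
Then $G$ is not $k$-colorable, but all its proper induced subgraphs are. Also $\omega\ge2$, so
\begin{equation}\label{eq:e}
e\ge1\qquad\text{and}\qquad(\ell-1)e\ge\omega-1+e=k-1.
\end{equation}
Following \cite{HZC26}, a \emph{$(p,q)$-good subgraph} is a $q$-colorable induced subgraph that contains at least $p-(\omega-|K|)$ vertices of every maximal clique $K$ of $G$.

\begin{lemma}[Reducible structures]\label{lem:reducible}
The following hold.
\begin{itemize}
\item[$(1)$] $G$ has no clique cutset and no universal vertex.
\item[$(2)$] If $N[v]\subseteq K\cup L$ and $K$ is a clique, then $|L|\ge e+1$. In particular, $G$ has no simplicial vertex.
\item[$(3)$] If $\ell=5$ and $\omega\ge3$, then $G$ has no $(3,4)$-good subgraph.
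\end{itemize}
\end{lemma}

\begin{proof}
(1) After a permutation of colors, $k$-colorings of the two sides of a clique cutset agree on it. If $v$ is universal, then $\chi(G)\le f(\omega-1)+1\le k$.

(2) No $k$-coloring of $G-v$ extends to $v$. Hence $|N[v]|\ge k+1=\omega+e+1$, while $|K|\le\omega$.

(3) Let $H$ be $(3,4)$-good. A clique of $G-H$ lies in a maximal clique $K$ of $G$, so it has at most $|K\setminus H|\le\omega-3$ vertices. Thus $\chi(G)\le f(\omega-3)+4=k$.
\end{proof}

\section{Containing an induced claw}\label{sec:claw}

\begin{lemma}\label{lem:claw}
$G$ is claw-free.
\end{lemma}

\begin{proof}
We first observe the following.

\medskip
\noindent$(*)$ If an induced claw has center $v$, then none of its leaves has a neighbor outside $N[v]$.
\medskip

\noindent Indeed, such a neighbor gives an induced $C_4$ if it is adjacent to two leaves, and an induced fork otherwise.

Suppose that there is a claw with center $v$ and leaves $a_1,a_2,a_3$. Let $U$ be the set of neighbors of $v$ that have a neighbor outside $N[v]$. Since $v$ is not universal, $G-U$ is disconnected. So $U$ contains non-adjacent vertices $u,u'$. By $(*)$, neither is a leaf of any claw with center $v$. Hence each of them is adjacent to at least two of $a_1,a_2,a_3$. As $G$ is $C_4$-free, they have at most one common neighbor among these three. We may therefore assume that $u$ is adjacent to $a_1,a_2$, and that $u'$ is adjacent to $a_2$.

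Let $w\notin N[v]$ be a neighbor of $u$. By $(*)$, $w$ is adjacent to neither $a_1$ nor $a_2$. Now $u$ is the center of a claw with leaves $a_1,a_2,w$, and $a_2$ has the neighbor $u'\notin N[u]$. This contradicts $(*)$.
\end{proof}

\section{Containing an induced 5-wheel}\label{sec:wheel}

In this section we prove that $G$ is quasi-line. Suppose that $N(h)$ is not a union of two cliques. Then the complement of $N(h)$ contains an induced odd cycle. Its length is not three, by Lemma \ref{lem:claw}, and is less than seven, since $G$ is $C_4$-free. So $h$ is complete to a hole $C=v_1-v_2-v_3-v_4-v_5-v_1$. In particular $\ell=5$, and \eqref{eq:e} gives
\begin{equation}\label{eq:three}
\omega\le3e+1.
\end{equation}
Indices are taken modulo 5.

\subsection{Basic properties}\label{sec:basic}

Let $u\notin C$. If $u$ is adjacent to $v_i$, then it is adjacent to $v_{i-1}$ or $v_{i+1}$, as $G$ is claw-free. If $u$ is adjacent to $v_{i-1}$ and $v_{i+1}$, then it is adjacent to $v_i$, as $G$ is $C_4$-free. So $V(G)$ is partitioned into the following sets.
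\begin{itemize}
\item $T$ consists of the vertices complete to $C$. Thus $h\in T$.
\item $B_i$ consists of $v_i$ and the vertices whose neighbors in $C$ are exactly $v_{i-1},v_i,v_{i+1}$.
\item $D_i$ consists of the vertices outside $C$ whose neighbors in $C$ are exactly $v_i,v_{i+1}$.
\item $R$ consists of the vertices with no neighbor in $C$.
\end{itemize}

\begin{lemma}\label{lem:attach}
The following hold for each $i$.
\begin{itemize}
\item[$(1)$] $T\cup B_i$ is a clique, and $T$ is anticomplete to $D_i\cup R$.
\item[$(2)$] $B_i$ is complete to $B_{i+1}$ and anticomplete to $B_{i+2}$.
\item[$(3)$] $D_i$ is complete to $B_i\cup B_{i+1}$ and anticomplete to the other sets $B_j$, and $R$ is anticomplete to $B_i$.
\item[$(4)$] $D_i\cup D_{i+1}$ is a clique, and $D_i$ is anticomplete to $D_{i+2}$.
\item[$(5)$] If $D_i$ and $D_{i+1}$ are non-empty, then the vertices of $R$ with a neighbor in $D_i\cup D_{i+1}$ form a clique complete to $D_i\cup D_{i+1}$.
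\end{itemize}
\end{lemma}

\begin{proof}
(1) The set $T\cup B_i$ is complete to the non-adjacent vertices $v_{i-1},v_{i+1}$, so it is a clique. If $t\in T$ is adjacent to $u\in D_i\cup R$, then $t$ is the center of a claw with leaves $u,v_{i+2},v_{i+4}$.

(2) Let $u\in B_i$. A non-neighbor $u'\in B_{i+1}$ of $u$ gives a claw with center $h$ and leaves $u,u',v_{i+3}$. A neighbor $u'\in B_{i+2}$ gives the hole $u-u'-v_{i+3}-v_{i+4}-u$.

(3) Let $u\in D_i\cup R$ and $b\in B_j$. Replacing $v_j$ by $b$ turns $C$ into a 5-hole $C'$ complete to $h$. Since $u$ is not adjacent to $h$, part (1) applied to $C'$ shows that $u$ has zero or two neighbors in $C'$. The same is true for $C$. So $u$ is adjacent to $b$ if and only if it is adjacent to $v_j$.

(4) Two non-adjacent vertices of $D_i\cup D_{i+1}$, together with $h$, would be the leaves of a claw with center $v_{i+1}$. An edge $uu'$ with $u\in D_i$ and $u'\in D_{i+2}$ gives the hole $u-v_{i+1}-v_{i+2}-u'-u$.

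(5) Let $r\in R$, $u\in D_i$ and $u'\in D_{i+1}$. If $r$ is adjacent to $u$ but not to $u'$, then $u$ is the center of a claw with leaves $r,u',v_i$. The reverse situation is symmetric. So $r$ is complete or anticomplete to $D_i\cup D_{i+1}$. The neighbors of $u$ in $R$ form a clique, since two non-adjacent ones would give a claw with $v_i$.
\end{proof}

Let $I=\{i:D_i\ne\emptyset\}$. If $I=\emptyset$, then $R=\emptyset$ by connectivity, and $h$ is universal. If $I=\{i\}$, then $B_i\cup B_{i+1}$ is a clique cutset. So $|I|\ge2$. Up to rotation, either $I$ consists of consecutive indices, or $I=\{1,3\}$, or $I=\{1,2,4\}$. In the last two cases we have no control over $R$, and we use the next lemma instead.

\begin{lemma}[The overlap lemma]\label{lem:window}
Let $S\subseteq V(G)$ contain disjoint non-empty cliques $X,Y$ of sizes $x,y$. Suppose that there are cliques $X^*,Y^*\subseteq V(G)\setminus S$ such that $X$ is complete to $X^*$, $Y$ is complete to $Y^*$, and no other edge leaves $S$. Then $S$ has no $k$-coloring whose overlap $w$ satisfies
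\begin{equation}\label{eq:window}
\min\{x,y\}-e\le w\le x+y-\omega+e.
\end{equation}
\end{lemma}

\begin{proof}
Suppose that it has one, and take a $k$-coloring of $G-S$. Let $L_X$ and $L_Y$ be the sets of colors missing from $X^*$ and $Y^*$, respectively. Since $X\cup X^*$ and $Y\cup Y^*$ are cliques, $|L_X|\ge x+e$ and $|L_Y|\ge y+e$. Therefore
\[
|L_X\cap L_Y|\ge x+y+2e-k\ge w\qquad\text{and}\qquad|L_X\cup L_Y|\ge\max\{x,y\}+e\ge x+y-w.
\]
These four inequalities are Hall's conditions for renaming the colors on $S$ so that $X$ uses only $L_X$ and $Y$ uses only $L_Y$. After this renaming we have a $k$-coloring of $G$, a contradiction.
\end{proof}

By \eqref{eq:three}, the left side of \eqref{eq:window} is at most the right side whenever $\max\{x,y\}\ge e+1$.

\subsection{$I$ is consecutive}

\begin{lemma}\label{lem:ico}
$I$ does not consist of consecutive indices.
\end{lemma}

\begin{proof}
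Suppose that it does. By Lemma \ref{lem:attach} (5), the vertices of $R$ with a neighbor in $\bigcup_iD_i$ form a clique complete to $\bigcup_iD_i$. This clique is all of $R$, since $G$ has no clique cutset. Choose one vertex from each non-empty set among $T,B_i,D_i,R$, call these vertices $t,b_i,d_i,r$, and let $H$ be the subgraph they induce. By Lemma \ref{lem:attach}, $G$ is a blowup of $H$.

Since $|I|\ge2$, every edge of $H$ lies in one of the triangles $tb_ib_{i+1}$, $b_ib_{i+1}d_i$, $d_id_{i+1}b_{i+1}$, $d_id_{i+1}r$ that is present in $H$. So every maximal clique of $G$ contains at least three vertices of $H$. Moreover, $H$ is covered by the four stable sets
\[
\{b_1,b_3,d_4\},\quad\{b_2,b_4,r\},\quad\{b_5,d_1,d_3\},\quad\{t,d_2,d_5\},
\]
with absent vertices omitted. Thus $H$ is $(3,4)$-good, contrary to Lemma \ref{lem:reducible} (3).
\end{proof}

\subsection{$I=\{1,3\}$}

\begin{lemma}\label{lem:crown}
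$I\ne\{1,3\}$.
\end{lemma}

\begin{proof}
Suppose that $I=\{1,3\}$. Let $S=T\cup B_1\cup\cdots\cup B_5$, $X=B_1\cup B_2$ and $Y=B_3\cup B_4$. Lemma \ref{lem:window} applies with $X^*=D_1$ and $Y^*=D_3$. Lower-case letters denote the sizes of the corresponding sets.

We have $N[v_5]=T\cup B_5\cup B_1\cup B_4$, so Lemma \ref{lem:reducible} (2) gives $b_1,b_4\ge e+1$. Since $T\cup B_5\cup B_1$ is a clique, \eqref{eq:three} gives $t+b_5\le2e$. Put $w=\min\{x,y\}-e$. Then $w$ is positive and satisfies \eqref{eq:window}, and $w\le\omega-e<b_1+b_4$.

Color $X\cup Y$ so that the colors $1,\ldots,w$ appear on both $X$ and $Y$, and every other color appears at most once. Do this with the first $\min\{b_1,w\}$ of these $w$ colors on $B_1$, and the last $\min\{b_4,w\}$ of them on $B_4$. Each of the $w$ colors then appears on $B_1$ or $B_4$, so none appears on both $B_2$ and $B_3$. Hence the coloring is proper. It uses $x+y-w=\max\{x,y\}+e\le k-t$ colors, so we can give $T$ new colors.

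The number of colors on $B_1\cup B_4$ is $\max\{b_1,w\}+\max\{b_4,w\}-w$. This is one of $b_1$, $b_4$, $w$ and $b_1+b_4-w$. Each of these is at most $k-t-b_5$, because
\begin{align*}
\max\{b_1,b_4\}+t+b_5&\le\omega,\\
w+t+b_5&\le(\omega-e)+2e=k,\\
b_1+b_4-w+t+b_5&\le\omega+\min\{b_1,b_4\}-w\le\omega+e=k.
\end{align*}
So the coloring extends to $B_5$, contrary to Lemma \ref{lem:window}.
\end{proof}

\subsection{$I=\{1,2,4\}$}

\begin{lemma}\label{lem:gear}
$I\ne\{1,2,4\}$.
\end{lemma}

\begin{proof}
Suppose that $I=\{1,2,4\}$. To display a symmetry, rename
\[
X_1=D_1,\quad X_2=D_2,\quad Z_1=B_1,\quad Z_2=B_3,\quad Y_1=B_5,\quad Y_2=B_4,\quad P=B_2,\quad Q=T.
\]
Let $S$ be the union of these eight non-empty sets, and let $X=X_1\cup X_2$ and $Y=Y_1\cup Y_2$. Again lower-case letters denote sizes. The maximal cliques of $S$ are
\[
X\cup P,\quad Y\cup Q,\quad X_j\cup Z_j\cup P,\quad Y_j\cup Z_j\cup Q,\quad Z_j\cup P\cup Q\qquad(j=1,2).
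\]
Lemma \ref{lem:window} applies, where $X^*$ is the set of vertices of $R$ with a neighbor in $X$, and $Y^*=D_4$. The situation is symmetric under exchanging $(X,P)$ with $(Y,Q)$.

Apply Lemma \ref{lem:reducible} (2) to a vertex of $Z_j$, with $K=Z_j\cup P\cup Q$. This gives $x_j+y_j\ge e+1$. Applying it to a vertex of $X_1$, with $K=X\cup X^*$, gives $z_1+p\ge e+1$. Hence $q\le2e$ by \eqref{eq:three}. With the symmetric statement, we have
\begin{equation}\label{eq:large}
x_j+y_j\ge e+1\quad(j=1,2)\qquad\text{and}\qquad p,q\le2e.
\end{equation}

\medskip
\noindent{\bf Step 1: Pre-color a subgraph.}
Let $\alpha_j=(\min\{x_j,q\}-e)^+$. We claim that $\alpha_1+\alpha_2\le\min\{q,e,x\}$. The bound by $x$ is clear. If at most one $\alpha_j$ is positive, then the sum is at most $(q-e)^+\le\min\{q,e\}$. If both are positive, then $q>e$, and the sum is at most $x-2e\le e$ because $x\le\omega-1\le3e$.

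So there is a set $X'\subseteq X$ of size $\min\{q,e,x\}$ containing at least $\alpha_j$ vertices of $X_j$ for $j=1,2$. Choose $Y'\subseteq Y$ of size $\min\{p,e,y\}$ symmetrically. Color $P\cup Q$ with $p+q$ colors. Then color $X'$ with colors of $Q$, and $Y'$ with colors of $P$. This is proper, and no color appears on both $X'$ and $Y'$.

Let $k'=k-p-q$ be the number of remaining colors. Let $\bar x_j,\bar y_j,\bar x,\bar y$ be the numbers of uncolored vertices in $X_j,Y_j,X,Y$. Since $\bar x_j\le x_j-\alpha_j\le\max\{x_j,q\}-q+e$ and $\max\{x_j,q\}+z_j+p\le\omega$, we obtain the first of the following inequalities; the second is symmetric:
\begin{equation}\label{eq:edges}
\bar x_j+z_j\le k',\qquad\bar y_j+z_j\le k'.
\end{equation}
By \eqref{eq:large}, either $\bar x=0$ or $\bar x\le x-q+e\le k'$. Likewise, either $\bar y=0$ or $\bar y\le y-p+e\le k'$.

\medskip
\noindent{\bf Step 2: Choose the overlap.}
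Let $w=\min\{\bar x,\bar y,x+y-\omega+e\}$. By \eqref{eq:large} we have $x+y\ge2e+2$, so $w\ge0$ and $\max\{x,y\}\ge e+1$. Since also $|X'|,|Y'|\le e$, the number $w$ satisfies \eqref{eq:window}. Put $m_j=(\bar x_j+\bar y_j+z_j-k')^+$. We claim that
\begin{equation}\label{eq:w}
\bar x+\bar y-w\le k'\qquad\text{and}\qquad m_1+m_2\le w.
\end{equation}
The first inequality is clear if $w=\min\{\bar x,\bar y\}$. Otherwise $\bar x,\bar y>0$, and
\[
\bar x+\bar y-w\le(x-q+e)+(y-p+e)-(x+y-\omega+e)=k'.
\]
For the second, \eqref{eq:edges} gives $m_j\le\min\{\bar x_j,\bar y_j\}$, so $m_1+m_2\le\min\{\bar x,\bar y\}$. By \eqref{eq:three}, it remains to show that $m_1+m_2\le x+y-2e-1$. This is clear if $m_1=m_2=0$. Since $z_j+p+q\le\omega$, we have $m_j\le(\bar x_j+\bar y_j-e)^+$. If only $m_1$ is positive, then \eqref{eq:large} gives $m_1\le x_1+y_1-e\le x+y-2e-1$, and similarly for $m_2$. If both are positive, then $m_1+m_2\le\bar x+\bar y-2e\le x+y-2e-1$, because $X'\ne\emptyset$. This proves \eqref{eq:w}.

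\medskip
\noindent{\bf Step 3: Color the rest of $S$.}
The sets $X$ and $Y$ are anticomplete. Form $w$ disjoint pairs, each consisting of an uncolored vertex of $X$ and an uncolored vertex of $Y$, so that at least $m_j$ pairs lie in $X_j\cup Y_j$ for $j=1,2$. Give each pair, and each other uncolored vertex of $X\cup Y$, its own color from the $k'$ remaining colors. Both steps are possible by \eqref{eq:w} and the bounds on $m_j$. At most $\bar x_j+\bar y_j-m_j\le k'-z_j$ of the $k'$ colors appear on $X_j\cup Y_j$. As $Z_1$ is anticomplete to $Z_2$, the coloring extends to both sets. We have $k$-colored $S$ with overlap $w$, contrary to Lemma \ref{lem:window}.
\end{proof}

Lemmas \ref{lem:ico}--\ref{lem:gear} exclude every possibility for $I$. So $G$ is quasi-line. From now on $\ell\ge5$ is again arbitrary.

\section{Circular interval graphs}\label{sec:circular}

\begin{lemma}\label{lem:circular}
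$G$ is not a circular interval graph.
\end{lemma}

\begin{proof}
Suppose that it is. List its $n$ vertices clockwise as $v_i$ for $i\in\mathbb Z$, where $v_{i+n}=v_i$. Let $\rho(i)$ be the largest $j\ge i$ such that $j=i$ or some arc of the family contains the clockwise segment from $v_i$ to $v_j$. Since $G$ is not complete, $\rho$ is well defined and $\rho(i)\le i+\omega-1$. It is non-decreasing, and $\rho(i+n)=\rho(i)+n$. For $i<j<i+n$, the vertices $v_i$ and $v_j$ are adjacent if and only if $j\le\rho(i)$ or $i+n\le\rho(j)$. Moreover $\rho(i)>i$ for all $i$, since otherwise $G$ is a linear interval graph and has a simplicial vertex.

Let $r$ be least such that $\rho^r(c_0)\ge c_0+n$ for some $c_0$, and put $c_s=\rho^s(c_0)$. We show that $r\ge\ell$. Clearly $r\ne1$. If $r=2$, then $v_{c_0}$ is universal.

Suppose that $r=3$. The three closed segments between $v_{c_0},v_{c_1},v_{c_2}$ are cliques, so every vertex lies in at least two of $N[v_{c_0}],N[v_{c_1}],N[v_{c_2}]$. Since $G$ has no simplicial vertex, it has a hole \cite{Dir61}. Let $C$ be a shortest one. As $2|C|\ge10$, one of these three closed neighborhoods contains at least four vertices of $C$. So some $u\notin C$ has at least four neighbors in $C$. Because $G$ is quasi-line, $u$ is not complete to $C$. Hence $C$ has a subpath whose ends are neighbors of $u$ and whose interior is non-empty and anticomplete to $u$. This subpath omits at least two vertices of $C$, so with $u$ it forms a shorter hole, a contradiction.

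Thus $r\ge4$. If $0\le s<t\le r-1$ and $2\le t-s\le r-2$, then $c_t>\rho(c_s)$, and $\rho(c_t)=\rho^{t-s+1}(c_s)<c_s+n$ by the choice of $r$. So $v_{c_0},\ldots,v_{c_{r-1}}$ form a hole, and $r\ge\ell$.

Place a \emph{cut} immediately after each of $v_{c_0},\ldots,v_{c_{\ell-2}}$. Suppose that the segment from $v_i$ to $v_{\rho(i)}$ crosses the cut after $v_{c_s}$. Shifting $i$ by a multiple of $n$, we have $i\le c_s$, and so $\rho(i)\le c_{s+1}$. Since $c_{\ell-1}<c_0+n$, the segment does not cross the next cut. Hence it crosses at most one cut.

By \eqref{eq:e}, there are $g_0,\ldots,g_{\ell-2}\in\{0,\ldots,e\}$ such that $k$ divides $n+\sum_sg_s$. Go around the circle assigning consecutive elements of $\mathbb Z_k$ to the vertices, but skip $g_s$ elements at the cut after $v_{c_s}$. The divisibility makes this well defined. If $i<j\le\rho(i)$, then from $v_i$ to $v_j$ the color advances by at least $1$ and at most $\omega-1+e=k-1$. So we have a proper $k$-coloring of $G$, a contradiction.
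\end{proof}

\section{Compositions of strips}\label{sec:strips}

A \emph{strip} is a triple $(S,X,Y)$, where $S$ is an ordered linear interval graph, $X$ is an initial segment, $Y$ is a final segment, and both $X$ and $Y$ are cliques. Let $F$ be a directed multigraph, possibly with loops, with a strip assigned to each edge. The \emph{hub} of a vertex $a$ of $F$ is the union of the sets $X$ of the edges leaving $a$ and the sets $Y$ of the edges entering $a$. The \emph{composition} of these strips is obtained from their disjoint union by making each hub a clique. We identify the vertices of $F$ with the hubs, and its edges with the strips. Cycles of $F$ ignore directions and may have length two.

We use three known results. The first is a special case of the structure theorem for quasi-line graphs. The general form excludes only homogeneous pairs of cliques that contain an induced $C_4$.

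\begin{theorem}[Chudnovsky and Seymour \cite{CS05,CS12}; see also \cite{CO07,KR08}]\label{thm:CS}
A $C_4$-free quasi-line graph with no clique cutset is a circular interval graph or a composition of strips.
\end{theorem}

For a set $U$ of vertices of a multigraph, let $E(U)$ be the set of edges with both ends in $U$. The second result is the Goldberg--Seymour theorem.

\begin{theorem}[Chen, Jing and Zang \cite{CJZ25}]\label{thm:GS}
Let $M$ be a loopless multigraph with maximum degree less than $k$. If $2|E(U)|\le k(|U|-1)$ for every set $U$ of an odd number of vertices, then $M$ is $k$-edge-colorable.
\end{theorem}

A \emph{Kempe change} exchanges two colors on one component of the subgraph that they induce.

\begin{theorem}[Las Vergnas and Meyniel \cite{LM81}]\label{thm:kempe}
Any two $k$-colorings of a $(k-1)$-degenerate graph are connected by a sequence of Kempe changes.
\end{theorem}

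\subsection{Basic properties}

By Lemma \ref{lem:circular} and Theorem \ref{thm:CS}, $G$ is a composition of strips along some multigraph $F$. A strip is \emph{trivial} if $S=X=Y$ is a single vertex. The \emph{weight} of a strip is the least number of vertices on a path from $X$ to $Y$ in $S$. The weight of a cycle of $F$ is the sum of the weights of its strips.

\begin{lemma}\label{lem:normal}
We may choose $F$ and the strips so that the following hold.
\begin{itemize}
\item[$(1)$] In each non-trivial strip, $S$ is connected, $X\cap Y=\emptyset$, and $1\le|X|\le|Y|$.
\item[$(2)$] $F$ has no loop.
\item[$(3)$] Every cycle of $F$ has weight at most $3$ or at least $\ell$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) If $X\cap Y\ne\emptyset$, then $S=X\cup Y$. We can then split off each vertex of $X\cap Y$ as a trivial strip between the same hubs, without changing $G$. Discard empty strips. Now suppose that a component of $S$ misses $Y$, and let $v$ be its last vertex. If $v\notin X$, then $v$ is simplicial in $G$. If $v\in X$, then the component lies in $X$ and $N[v]$ is a hub, so again $v$ is simplicial. By Lemma \ref{lem:reducible} (2) and symmetry, every component of $S$ therefore meets both $X$ and $Y$. So $S$ is connected. Reversing the strip if necessary gives $|X|\le|Y|$.

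(2) Let $(S,X,Y)$ be a loop. If $S=X\cup Y$, then its vertices are simplicial in $G$. Otherwise the clique $X\cup Y$ separates $S\setminus(X\cup Y)$ from $G-S$. Then $V(G)=S$, and $G$ is a circular interval graph, contrary to Lemma \ref{lem:circular}.

(3) Take a shortest path from $X$ to $Y$ in each strip of the cycle. Each path has exactly one vertex in $X$ and one in $Y$. If the weight is at least four, these paths together form a hole whose length is the weight.
\end{proof}

\begin{lemma}[Overlaps of a strip]\label{lem:range}
Let $(S,X,Y)$ be a non-trivial strip of weight $d$, with $x=|X|$ and $y=|Y|$. Let $\lambda$ and $\mu$ be the least and the greatest overlap of a $k$-coloring of $S$, and let $L=\min\{(d-1)e,k-1\}$. Then the following hold.
\begin{itemize}
\item[$(1)$] Every integer between $\lambda$ and $\mu$ is the overlap of a $k$-coloring of $S$.
\item[$(2)$] $x+y-\omega\le\mu\le x$.
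\item[$(3)$] $\lambda\le\max\left\{0,\ x+y-k,\ \frac12(x+y-L)\right\}$ and $\mu\ge\min\left\{x,\ \frac12(x+y-k+L)\right\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) A Kempe change either fixes the set of colors on the clique $X$ or applies a transposition to it. The same holds for $Y$, with the same transposition. So the overlap changes by at most one, and Theorem \ref{thm:kempe} applies.

(2) The upper bound is clear. For the lower bound, color $S$ with $\omega$ colors.

(3) The set of vertices at distance at most $i$ from $X$ in $S$ is an initial segment. Place a cut after this segment for $i=0,\ldots,d-2$. All $d-1$ cuts lie after $X$ and before $Y$, and no edge crosses two of them. Color $S$ in order with consecutive elements of $\mathbb Z_k$, skipping at most $e$ elements at each cut. As in Lemma \ref{lem:circular}, the coloring is proper. The total number of skipped elements can be any of $0,\ldots,L$.

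Regard the colors as the $k$ unit arcs of a circle of length $k$. The colors on $X$ form a fixed arc of length $x$. The colors on $Y$ form an arc of length $y$, which rotates by one unit for each skipped element. If the midpoints of the two arcs are at distance $\delta\le\frac k2$, then the overlap is
\[
\min\Big\{x,\ \max\big\{0,\ x+y-k,\ \tfrac12(x+y)-\delta\big\}\Big\}.
\]
The midpoint of the second arc takes $L+1$ distinct positions at integer distances from one another. These do not all fit in an open arc of length $L$. Hence one position has $\delta\ge\frac L2$, and one has $\delta\le\frac{k-L}2$. This gives the two bounds.
\end{proof}

\subsection{Reduction to edge-coloring}

We construct a multigraph $M$, starting from the vertices of $F$. For a trivial strip from $a$ to $b$, add one edge $ab$. For a non-trivial strip from $a$ to $b$, with the notation of Lemma \ref{lem:range}, add a \emph{middle vertex} $m$, a \emph{pendant vertex} $m'$, and the following edges:
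\[
\lambda\text{ copies of }ab,\qquad x-\mu\text{ copies of }am,\qquad y-\lambda\text{ copies of }bm,\qquad\mu-\lambda\text{ copies of }am'.
\]
The strip contributes $x$ edges at $a$ and $y$ edges at $b$.

\begin{lemma}\label{lem:M}
$M$ has maximum degree at most $\omega$, and $M$ is not $k$-edge-colorable.
\end{lemma}

\begin{proof}
The degree of a hub in $M$ is its size as a clique of $G$. A pendant vertex has degree at most $x$. A middle vertex has degree $x+y-\lambda-\mu\le\omega$, by Lemma \ref{lem:range} (2).

Suppose that $M$ has a $k$-edge-coloring. Give the vertex of each trivial strip the color of its edge. For a non-trivial strip, let $A$ and $B$ be the sets of colors on its edges at $a$ and at $b$. The colors of the copies of $ab$ lie in $B$, and those of the copies of $am$ do not. So $\lambda\le|A\cap B|\le\mu$. By Lemma \ref{lem:range} (1), after permuting colors, $S$ has a $k$-coloring that uses $A$ on $X$ and $B$ on $Y$. The vertices of each hub now have distinct colors, so $G$ is $k$-colored, a contradiction.
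\end{proof}

Call a set $U\subseteq V(M)$ \emph{dense} if $|U|$ is odd and $2|E(U)|>k(|U|-1)$. Since $\omega<k$, Theorem \ref{thm:GS} and Lemma \ref{lem:M} give a dense set. Fix an inclusion-minimal one, $U$. Then $|U|\ge3$. Writing $d_U(v)$ for the degree of $v$ in $M[U]$, we have
\begin{equation}\label{eq:def}
\sum_{v\in U}\big(k-d_U(v)\big)<k.
\end{equation}

\begin{lemma}\label{lem:U}
$M[U]$ is 2-connected, and more than $k$ edges of $E(U)$ meet any given pair of vertices of $U$.
\end{lemma}

\begin{proof}
Suppose that $U\setminus\{c\}$ splits into non-empty sets $W_1,W_2$ with no edge between them. Their sizes have the same parity. If both are even, then minimality applied to $W_1\cup\{c\}$ and $W_2\cup\{c\}$ gives $2|E(U)|\le k(|U|-1)$. If both are odd, then minimality applied to $W_1$ and $W_2$ gives $2|E(U)|\le k(|U|-3)+2d_U(c)\le k(|U|-1)$. Both are impossible.

If at most $k$ edges of $E(U)$ met $\{a,b\}\subseteq U$, then $U\setminus\{a,b\}$ would be dense.
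\end{proof}

In particular, $U$ contains no pendant vertex. If $U$ contains the middle vertex of a strip, then it contains both hubs of the strip, and $\mu<x$. Call a strip \emph{active} if it contributes an edge to $E(U)$. Both hubs of an active strip are in $U$.

\begin{lemma}\label{lem:cycle}
Every cycle of $F$ consisting of active strips has weight at most $3$.
\end{lemma}

\begin{proof}
Otherwise, by Lemma \ref{lem:normal} (3), there is such a cycle whose strips have weights $d_1,\ldots,d_r$ with $\sum_id_i\ge\ell$. For each hub $a$ on the cycle, $k-d_U(a)$ is at least $e$ plus the number of edges from $a$ to $V(M)\setminus U$. For the $i$th strip, let $\sigma_i$ be the number of its edges with exactly one end in $U$, increased by $k-d_U(m)$ if it has a middle vertex $m\in U$. By \eqref{eq:def},
\begin{equation}\label{eq:sum}
re+\sigma_1+\cdots+\sigma_r<k.
\end{equation}
We claim that $\sigma_i\ge L$, where $L=\min\{(d_i-1)e,k-1\}$. For a trivial strip, $L=0$. So consider a non-trivial strip from $a$ to $b$.

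\medskip
\noindent{\bf Case 1: $m\in U$.} Then $\mu<x$, and Lemma \ref{lem:range} (3) gives
\[
\sigma_i=(\mu-\lambda)+k-(x+y-\lambda-\mu)=k-x-y+2\mu\ge L.
\]

\noindent{\bf Case 2: $m\notin U$.} Then $\lambda>0$, since the strip is active. At most $\lambda+(\omega-x)+(\omega-y)$ edges of $E(U)$ meet $\{a,b\}$. By Lemma \ref{lem:U} this number exceeds $k$, and so $\lambda>x+y-k$. Now Lemma \ref{lem:range} (3) gives $\sigma_i=x+y-2\lambda\ge L$.

\medskip
This proves the claim. If some $\sigma_i$ is at least $k-1$, then \eqref{eq:sum} fails because $e\ge1$. Otherwise the left side of \eqref{eq:sum} is at least $e\sum_id_i\ge\ell e\ge k$, by \eqref{eq:e}. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $|U|\ge5$. Being 2-connected, $M[U]$ has a cycle of length at least four. Between consecutive hubs, this cycle uses one edge of an active strip, or two edges of a non-trivial active strip. These strips are distinct and form a cycle of $F$. Non-trivial strips have weight at least two, so this cycle has weight at least four, contrary to Lemma \ref{lem:cycle}.

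Hence $|U|=3$, the three vertices are pairwise adjacent in $M$, and $|E(U)|>k$. If all three are hubs, then every active strip is trivial by Lemma \ref{lem:cycle}. The vertices of these strips pairwise share a hub, so they form a clique of $G$. Thus $|E(U)|\le\omega$, a contradiction.

So $U=\{a,b,m\}$, where $m$ is the middle vertex of a strip $(S,X,Y)$ from $a$ to $b$. By Lemma \ref{lem:cycle}, all other active strips are trivial. Let $Z$ be the set of their vertices. It is a clique complete to $X\cup Y$, and
\[
|E(U)|=x+y-\mu+|Z|.
\]
The graph $G[S\cup Z]$ is a circular interval graph: place $Z$ after $S$ on the circle, and add one arc covering $Y\cup Z$ and one covering $Z\cup X$. By Lemma \ref{lem:circular} it is a proper induced subgraph of $G$, so it has a $k$-coloring. The overlap $w$ of this coloring on $S$ is at most $\mu$, and $X\cup Y\cup Z$ receives $x+y-w+|Z|$ colors. Therefore $|E(U)|\le k$. This last contradiction shows that no counterexample exists.
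\end{proof}

\section{Concluding Remarks}\label{sec:conclusion}

Theorem \ref{thm:main} and Lemma \ref{lem:optimal} give the optimal $\chi$-bounding function for fork-free graphs, claw-free graphs and quasi-line graphs with no hole shorter than $\ell$, for every $\ell\ge5$.

For $\ell=5$, the graphs of Lemma \ref{lem:optimal} have no stable set of size four, so they are also $P_7$-free. Thus the bound $\ceil{\frac54\omega}$, which holds for ($P_6$, $C_4$)-free graphs \cite{KM19} and for ($P_7$, even hole)-free graphs \cite{HZC26}, does not extend to ($P_7$, $C_4$)-free graphs. We do not know whether these examples are the worst ones in that class.

\begin{problem}
Does every ($P_7$, $C_4$)-free graph $G$ satisfy $\chi(G)\le\ceil{\frac{4\omega(G)-1}{3}}$?
\end{problem}

\end{document}
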